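# The State Cost of Translating ω-Regular Objectives into Rewards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model-free reinforcement learning handles an ω-regular objective by composing the environment with a finite machine that emits rewards. Hahn et al. showed that this machine can be small for Streett objectives if it contains an adversary. We ask how small such a machine can be when it may use coins, an adversary, and arbitrary rewards and discounts tuned to the environment. For the conjunction of $k$ copies of any acceptance condition, there are exactly three cases. Monotone conditions have faithful translations with $O(k)$ states. The other union-closed conditions, which include Streett conditions, need $2^{\Theta(k)}$ states for a faithful translation. Yet $O(k^2)$ states and no adversary suffice to obtain their optimal values in the limit and to extract optimal controllers. All remaining conditions need $2^{\Theta(k)}$ states merely to rank almost sure success above almost sure failure. We also classify faithful translations for conjunctions of arbitrary event-based ω-regular requirements, and prove that LTL needs doubly exponentially many states. All bounds are unconditional.

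## 1 Introduction

To learn a controller for an ω-regular objective, one usually lets an automaton observe the environment and turns its acceptance condition into rewards. The learner works on the product, so every automaton state costs one copy of the environment. The standard choice is a good-for-MDPs (GFM) Büchi automaton [2,3,6]. Its rewards are *faithful*: once a hyperparameter is small enough, a strategy that maximises the return also maximises the probability of the objective.

Specifications tend to be conjunctions of many small requirements, and Büchi automata handle conjunctions badly. A conjunction of $k$ strong fairness requirements, that is, a Streett condition, needs exponentially many states [7]. Hahn, Perez, Schewe, Somenzi, Trivedi and Wojtczak [1] avoided this cost with alternating GFM automata. They need only $k+2$ copies, but the learner has to solve a game, and the learned strategy has to be converted into a controller.

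Are these two concessions necessary? And which other objectives can be made cheap in this way?

Lower bounds for automata [7,8] do not answer these questions, because rewards need not come from an automaton. A reward machine [12] can encode information in real numbers of very different magnitudes, as the rewards for parity conditions do [5]. The closest earlier work is the impossibility result of Hahn et al. [4]. It relates translations *without* extra memory to closure properties of the accepting and rejecting sets, and excludes such translations for Rabin conditions. Alur et al. [10] exclude certain translations that are independent of the transition probabilities. Le et al. [11] obtain one by letting the machine record transitions of the environment, so that its size grows with the environment. Emerson–Lei automata have exponential translations to GFM automata [9]. We know of no earlier exponential lower bound that allows arbitrary hyperparameters, coins and an adversary.

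Our main result is that **conjunctions of acceptance conditions fall into three classes, and those expressible as Streett conditions are exactly the ones with small reward machines.** It rests on three theorems.

- *The adversary is unnecessary.* Streett conditions with $k$ pairs reduce to ordinary discounted MDPs with $k^2+k+2$ copies (Theorem 1).
- *Nothing helps beyond Streett conditions.* The conjunction of $k$ copies of any condition that is not closed under union needs $2^k$ states. This holds for every kind of reward machine considered here, including alternating GFM automata (Theorems 2 and 5).
- *Converting the learned strategy is necessary.* Every faithful translation of Streett conditions needs $\binom{k}{\lfloor k/2\rfloor}$ states (Theorem 3).

The obstacle to the first result is that the agent sees the state of the machine. If a coin replaces the adversary, she can escape from a challenge she cannot meet by provoking one she can. We make challenges rare and show that $k$ nested challenges expose every violation. For the lower bounds, we regard a machine with $N$ states as a family of monotone maps on $\mathbb R^N$. Dimension then limits what the machine can do, whatever its rewards are.

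## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. Maxima, minima and inequalities of vectors are taken coordinatewise.

### 2.1 Markov Decision Processes and Acceptance Conditions

Let $C$ be a finite set of colours and $\Sigma=2^C$. A Markov decision process (MDP) $\mathcal M$ has a finite state set $S$, an initial state $s_0$, finitely many actions, transition probabilities $p(s'\mid s,\alpha)$, and a labelling $\lambda:S\to\Sigma$. For an ω-regular *objective* $L\subseteq\Sigma^\omega$, let $v(s)$ be the optimal probability of producing a word in $L$ from $s$. We put $\mathsf{PSem}(\mathcal M)=v(s_0)$.

An *acceptance condition* $\mathcal F\subseteq 2^C$ stands for the objective that the set of colours seen infinitely often belongs to $\mathcal F$. The *Streett condition* $\mathrm{St}_k$ has requests $r_i$ and grants $g_i$ for $i\in[k]$. It requires $g_i$ to recur whenever $r_i$ does. The *Rabin condition* with $k$ pairs requires that, for some $i$, the colour $g_i$ recurs and $r_i$ does not.

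An *end-component* is a set of states, each with a nonempty set of actions, that is closed and strongly connected under these actions. It is *good* if the union of its labels is in $\mathcal F$. We use the following standard facts [13,15].

- Every ω-regular objective has an optimal finite-memory strategy.
- For an acceptance condition, $v(s)$ is the maximal probability of reaching the union $U$ of the good end-components. Uniformly random play in a good end-component wins almost surely.
- A player with a Rabin objective has an optimal positional strategy, both in MDPs and in turn-based stochastic games.

### 2.2 Reward Machines

**Definition 1.** A *reward machine* has a finite state set $Q$ and an initial state $q_0$. Each state belongs to the agent or to the adversary. For every state and letter there is a finite nonempty set of *moves*. A move is a finitely supported distribution over triples $(q',r,\gamma)\in Q\times\mathbb R\times[0,1)$, consisting of a successor, a reward and a discount. The machine is *single-agent* if the adversary owns no state, and *coin-free* if all moves are point distributions.

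We form the product with an MDP as in [1]. In a state $(s,q)$, the agent picks an action, and the owner of $q$ then picks a move for $q$ and $\lambda(s)$. Their outcomes are drawn independently. The agent maximises, and the adversary minimises, the expectation of $\sum_t r_t\prod_{u<t}\gamma_u$.

For a letter $a$ and a vector $x\in\mathbb R^Q$, let $f_a(x)(q)$ be the optimum of $\mathbb E[r+\gamma\,x(q')]$ over the moves for $q$ and $a$. The value vectors $V_s\in\mathbb R^Q$ are the unique solution of

$$V_s=\max_\alpha\ f_{\lambda(s)}\Big(\sum_{s'}p(s'\mid s,\alpha)\,V_{s'}\Big).\tag{1}$$

We put $\mathrm{val}(\mathcal M)=V_{s_0}(q_0)$. Each $f_a$ is a monotone contraction. In particular, for scalars $c\ge0$,

$$f_a(x-c)\ge f_a(x)-c,\qquad f_a(x+c)\le f_a(x)+c.\tag{2}$$

Vectors that satisfy (1) with $\le$ are called a *subsolution* and lie below the values. Vectors that satisfy it with $\ge$ are a *supersolution* and lie above them. For a single-agent machine, a choice of action and move is *greedy* if it attains the optimum in (1).

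We model hyperparameters by a sequence of machines, with no restriction on how one depends on the previous one.

**Definition 2.** A *scheme* of size $N$ is a sequence of reward machines with a common set of $N$ states and a common initial state. Let $\mathrm{val}_n$ be the value under the $n$-th machine. For an objective $L$, the scheme is

- *convergent* if $\mathrm{val}_n(\mathcal M)\to\mathsf{PSem}(\mathcal M)$ for every $\mathcal M$;
- *faithful* if it is single-agent and, for every $\mathcal M$ and all large $n$, every greedy positional strategy satisfies $L$ with probability $\mathsf{PSem}(\mathcal M)$;
- *separating* if $\mathrm{val}_n(\mathcal M)>\mathrm{val}_n(\mathcal M')$ for all large $n$, whenever $\mathcal M$ and $\mathcal M'$ have the same initial label, $\mathsf{PSem}(\mathcal M)=1$ and $\mathsf{PSem}(\mathcal M')=0$.

All three properties are preserved under letter-to-letter relabelling. A convergent or faithful scheme of size $N$ for $\mathcal F$ also gives one of size $nN$ for every deterministic automaton with $n$ states and condition $\mathcal F$. One applies it to the product of the MDP and the automaton.

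### 2.3 GFM Automata as Reward Schemes

A complete alternating Büchi automaton, whose states are nondeterministic or universal, is *GFM for $L$* if its product game with every MDP $\mathcal M$ has value $\mathsf{PSem}(\mathcal M)$ [1]. Part 3 of the next lemma is the known two-discount translation [6].

**Lemma 1.**

1. Convergent schemes and faithful schemes are separating.
2. A convergent scheme that is single-agent and coin-free is faithful.
3. An alternating GFM Büchi automaton with $N$ states gives a coin-free convergent scheme of size $N$. If the automaton is nondeterministic, the scheme is faithful.

*Proof.* 1. The claim is immediate for convergent schemes. For a faithful scheme, take the disjoint union of $\mathcal M$ and $\mathcal M'$. Add a new initial state with the common label and the actions of both old initial states. If $\mathrm{val}_n(\mathcal M')\ge\mathrm{val}_n(\mathcal M)$, some greedy positional strategy enters $\mathcal M'$ and succeeds with probability $0$ instead of $1$.

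2. A greedy positional strategy induces a labelled Markov chain $\mathcal C$ on $S\times Q$. As the machines are coin-free, only finitely many chains arise. We have $\mathrm{val}_n(\mathcal C)\ge\mathrm{val}_n(\mathcal M)$, because the agent can copy her moves. A chain that arises for infinitely many $n$ therefore satisfies $\mathsf{PSem}(\mathcal C)\ge\mathsf{PSem}(\mathcal M)$.

3. Give accepting transitions reward $\varepsilon$ and discount $1-\varepsilon$. Give the others reward $0$ and discount $1-\varepsilon^2$. Read a discount as the probability of continuing. The expected return is then the probability of stopping on an accepting transition.

Fix positional strategies for both players and let $\varepsilon\to0$. The probability of stopping before a bottom component is reached tends to $0$. In a bottom component without accepting transitions, the return is $0$. In any other bottom component, an accepting stop takes expected time $O(1/\varepsilon)$, so the return is $1-O(\varepsilon)$. Thus the return tends to the probability of Büchi acceptance. Both games are positionally determined and there are finitely many positional strategies, so the values converge. The last claim follows from part 2. ∎

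Apply the construction of [1] to the Streett automaton that stores the last letter. The resulting transitions do not depend on the stored letter. Hence $\mathrm{St}_k$ has a convergent scheme of size $k+2$ with an adversary.

## 3 Streett Objectives without an Adversary

As in [1], the agent declares that she has reached a good end-component, and is then challenged to answer requests. Here a coin raises the challenges, and each challenge has a random timer.

**Definition 3.** Let $0<\varepsilon\le\frac12$ and $\eta=\varepsilon^{k+2}$. The single-agent machine $\mathcal S_\varepsilon$ has the initial state $\mathsf{idle}$ and the *active* states $\mathsf{clear}$ and $(i,\ell)$, for $i\in[k]$ and $0\le\ell\le k$. All discounts are $1-\eta$.

From $\mathsf{idle}$, the agent moves to $\mathsf{idle}$ or to $\mathsf{clear}$, with reward $0$. In an active state she may *quit*, which leads to $\mathsf{idle}$ with reward $-\varepsilon$. She may instead *continue*. She then earns $\eta$, and one of three events occurs, where $a$ is the current letter.

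- *Quiet step*, with probability $1-2\varepsilon$. A state $(i,\ell)$ with $g_i\in a$ moves to $\mathsf{clear}$. Every other state stays as it is.
- *Challenge*, with probability $\varepsilon$. An index $j\in[k]$ is drawn uniformly. If $r_j\in a$, the machine moves to $(j,0)$. Otherwise it makes a quiet step.
- *Tick*, with probability $\varepsilon$. A state $(i,\ell)$ with $g_i\notin a$ moves to $(i,\ell+1)$ if $\ell<k$. If $\ell=k$, it raises an *alarm* and moves to $\mathsf{idle}$ with an additional reward $-\varepsilon$. Every other state makes a quiet step.

**Example.** Let $s$ have label $\{r_1\}$ and a self-loop. For $i<k$, add a detour from $s$ back to $s$ through a state labelled $\{g_i,r_{i+1}\}$. No end-component is good. An agent who takes detour $i$ only to answer challenge $i$ uses it with a frequency of order $\varepsilon^i$. Her alarms have a frequency of order $\varepsilon^k$, so they cost about $\varepsilon^{k+1}$ per step, which exceeds her income $\eta$. In a good end-component, alarms would cost only $O(\varepsilon^{k+3})$ per step.

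## 4 Correctness of the Construction

Fix $\mathcal M$ and $k$, and write $V^\varepsilon(s,q)$ for the values of $\mathcal M\times\mathcal S_\varepsilon$. Asymptotic notation in this section refers to $\varepsilon\to0$. We first show that the agent can obtain the semantic value.

**Lemma 2.** $\liminf_{\varepsilon\to0}V^\varepsilon(s,q)\ge v(s)$ for all $s$ and $q$.

*Proof.* In $\mathcal M$, the agent maximises the probability of reaching $U$, and then plays uniformly in a good end-component. In the machine, she quits at once if $q$ is active, and stays idle until $U$ is reached. From then on she always moves to $\mathsf{clear}$ when idle and continues when active. Her path in $\mathcal M$ is independent of the machine's coins.

Suppose that challenge $j$ is raised. The end-component contains $r_j$, so it contains $g_j$. The time $\tau$ until the next $g_j$ has an exponential tail that is independent of $\varepsilon$. An alarm for this challenge needs $k+1$ ticks within that time, which has probability at most $\mathbb E[\tau^{k+1}]\,\varepsilon^{k+1}$.

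Each step raises a challenge with probability at most $\varepsilon$. The expected discounted number of alarms is therefore $O(\varepsilon^{k+2}/\eta)=O(1)$. Each alarm costs $\varepsilon$ and one idle step, so the total loss is $O(\varepsilon)$. Without this loss, the return tends to the probability of reaching $U$. ∎

For the converse, we sort the actions by the order of magnitude of their frequencies.

**Lemma 3.** $\limsup_{\varepsilon\to0}V^\varepsilon(s,q)\le v(s)$ for all $s$ and $q$.

*Proof.* Suppose that $V^\varepsilon(x_0)\ge v(\bar s)+c$ along a sequence $\varepsilon\to0$, for some $x_0=(\bar s,\bar q)$ and $c>0$. For each $\varepsilon$, fix an optimal positional strategy, and let $X_t$ be the resulting chain from $x_0$. Define

$$\mu(x)=\eta\sum_{t\ge0}(1-\eta)^t\Pr(X_t=x).$$

Let $w(s,\alpha)$ be the $\mu$-mass of the active states over $s$ in which the agent plays $\alpha$ and continues. Let $\beta$ be the probability that a step from a $\mu$-distributed state is a quit or an alarm. Then

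$$V^\varepsilon(x_0)=\sum_{s,\alpha}w(s,\alpha)-\beta/\varepsilon^{k+1}.\tag{3}$$

The left side is positive and the sum is at most $1$, so $\beta\le\varepsilon^{k+1}$.

For a set $Z$ of product states, let $\mathrm{in}(Z)$ and $\mathrm{out}(Z)$ be the probabilities that such a step enters and leaves $Z$. The definition of $\mu$ gives $(1-\eta)(\mathrm{in}(Z)-\mathrm{out}(Z))=\eta\,(\mu(Z)-[x_0\in Z])$. Hence

$$\mathrm{in}(Z)\le\mathrm{out}(Z)+2\eta.\tag{4}$$

For $Y,Y'\subseteq S$, put $w(Y\to Y')=\sum_{s\in Y,\,\alpha}w(s,\alpha)\,p(Y'\mid s,\alpha)$. Applying (4) to the active states over $Y$ yields

$$w(S\setminus Y\to Y)\le w(Y\to S\setminus Y)+2\beta+2\eta.\tag{5}$$

*Heavy actions form end-components.* Pass to a subsequence on which $w(s,\alpha)/\varepsilon^j$ converges in $[0,\infty]$ for all $s$, $\alpha$ and $0\le j\le k$. Call $(s,\alpha)$ *$j$-heavy* if the limit is positive.

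Let $(s,\alpha)$ be $j$-heavy, let $s'$ be one of its successors, and let $Y$ be the set reachable from $s'$ by $j$-heavy actions. Then $w(Y\to S\setminus Y)=o(\varepsilon^j)$. By (5), also $w(S\setminus Y\to Y)=o(\varepsilon^j)$, which forces $s\in Y$. So every $j$-heavy edge lies on a cycle of $j$-heavy edges.

Fix a state $s^*$ with a $0$-heavy action. Let $E_j$ consist of the states reachable from $s^*$ by $j$-heavy actions, together with those actions. Then $E_0\subseteq\dots\subseteq E_k$ are end-components.

*If $j<k$ and $r_i$ occurs in $E_j$, then $g_i$ occurs in $E_{j+1}$.* Suppose not. Put $Z_\ell=E_{j+1}\times\{(i,\ell)\}$, and let $y_\ell$ be the $\mu$-mass of the states in $Z_\ell$ where the agent continues. The set $Z_\ell$ is left only by a tick, a challenge, a quit, or an exit from $E_{j+1}$. Therefore

$$\mathrm{out}(Z_\ell)\le2\varepsilon y_\ell+o(\varepsilon^{j+1}).$$

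Take $s\in E_j$ with $r_i\in\lambda(s)$ and a $j$-heavy action $\alpha$ at $s$. Challenges and ticks give

$$\mathrm{in}(Z_0)\ge\frac\varepsilon k\big(w(s,\alpha)-y_0\big),\qquad \mathrm{in}(Z_{\ell+1})\ge\varepsilon y_\ell-o(\varepsilon^{j+1})\quad(\ell<k).$$

By (4), we obtain $y_0=\Omega(\varepsilon^j)$ and $y_{\ell+1}\ge y_\ell/2-o(\varepsilon^j)$. Thus $\beta\ge\varepsilon y_k=\Omega(\varepsilon^{j+1})$, which contradicts $\beta\le\varepsilon^{k+1}$.

*Some $E_j$ is good.* The sets of grants in $E_0,\dots,E_k$ form an increasing chain. If $E_j$ and $E_{j+1}$ have the same grants, then $E_j$ is good. If this never happens, $E_k$ contains all $k$ grants and is good.

Every state with a $0$-heavy action therefore lies in $U$. By (3),

$$V^\varepsilon(x_0)\le\mu(U\times Q)+o(1)\le\Pr(\text{reach }U)+o(1)\le v(\bar s)+o(1).$$

This is a contradiction. ∎

For a positional strategy $\sigma$ of the product, let $\mathcal M|\sigma$ be the MDP that keeps, at each $s$, the actions that $\sigma$ uses at some $(s,q)$.

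**Theorem 1.** As $\varepsilon\to0$, the machines $\mathcal S_\varepsilon$ form a single-agent convergent scheme for $\mathrm{St}_k$ of size $k^2+k+2$. For every $\mathcal M$, all small $\varepsilon$ and every greedy positional $\sigma$, an optimal stationary controller for $\mathcal M$ can be computed in polynomial time from the graph of $\mathcal M|\sigma$.

*Proof.* The two lemmas give convergence at every product state.

By (1), a greedy action $\alpha$ at $(s,q)$ satisfies $v(s)=\sum_{s'}p(s'\mid s,\alpha)v(s')+o(1)$. There are finitely many actions, so for small $\varepsilon$ the error term is zero. Moreover, restricting $\mathcal M$ to $\mathcal M|\sigma$ leaves all discounted values unchanged. There are finitely many restrictions, and convergence holds for each of them. Hence $\mathcal M|\sigma$ and $\mathcal M$ have the same function $v$ for small $\varepsilon$.

Under uniformly random play in $\mathcal M|\sigma$, the function $v$ is a martingale, and it is constant on each bottom component. If this constant is positive, the component contains a good end-component. One is found by repeatedly deleting states with unanswered requests and recomputing maximal end-components.

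Choose one good end-component in each such bottom component, and keep only its actions at its states. Uniformly random play now wins almost surely after entering any bottom component of positive value. By the martingale property, this happens from $s$ with probability at least $v(s)$. ∎

That stationary randomised controllers suffice is known [16]. The new point is that one single-agent discounted problem with polynomially many copies determines their value and leads to one of them.

## 5 Succinctness

Our lower bounds use MDPs of a simple form. A *block* is a finitely supported distribution over nonempty finite words. We identify a word with its point distribution.

A *hub MDP* has distinguished states, called hubs, that are labelled $\emptyset$. An action at a hub is a pair $(b,\pi)$ of a block and a distribution over hubs. It draws a word from $b$, spells it on fresh states, and then moves to a hub drawn from $\pi$.

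For $u=a_1\cdots a_n$, let $f_u=f_{a_1}\circ\dots\circ f_{a_n}$. Put $\Phi_b(x)=f_\emptyset\big(\sum_u b(u)f_u(x)\big)$. The values at the hubs satisfy

$$V_h=\max_{(b,\pi)}\ \Phi_b\Big(\sum_{h'}\pi(h')\,V_{h'}\Big).$$

Each $\Phi_b$ is a monotone contraction. So (2) and the comparison with subsolutions and supersolutions apply to these equations too.

### 5.1 Lower Bounds for All Separating Schemes

We need the Radon theorem of tropical convexity (see [17]), and include the standard proof.

**Lemma 4.** Let $h_1,\dots,h_m\in\mathbb R^Q$ with $m>|Q|$. There are disjoint nonempty sets $I,J\subseteq[m]$ and scalars $c_i\ge0$ for $i\in I\cup J$, one of which is $0$, such that

$$\max_{i\in I}\,(h_i-c_i)=\max_{j\in J}\,(h_j-c_j).$$

*Proof.* For $t>1$, the vectors $(t^{h_i(q)})_{q\in Q}$ are linearly dependent. Choose coefficients $\theta_i(t)$ of a dependence with $\max_i|\theta_i(t)|=1$. Along a sequence $t\to\infty$, their signs are constant and $-\log_t|\theta_i(t)|$ tends to some $c_i\in[0,\infty]$. At least one $c_i$ is $0$.

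Move the negative terms to the other side, apply $\log_t$, and pass to the limit. Each side tends to the maximum of its vectors $h_i-c_i$. One limit is finite, so both are. Let $I$ and $J$ be the indices on the two sides with finite $c_i$. ∎

Given blocks $b_1,\dots,b_m$, let $\mathcal M_i$ have one hub that repeats $b_i$. Let $\mathcal M_{I,J}$ have two hubs that are visited in turn. The first offers the blocks indexed by $I$, and the second those indexed by $J$. The blocks are *incompatible* if $\mathsf{PSem}(\mathcal M_i)=1$ for all $i$, and $\mathsf{PSem}(\mathcal M_{I,J})=0$ for all disjoint nonempty $I,J$.

**Theorem 2.** If an objective has $m$ incompatible blocks, every separating scheme for it has size at least $m$.

*Proof.* Choose a machine of the scheme with $\mathrm{val}(\mathcal M_i)>\mathrm{val}(\mathcal M_{I,J})$ for all $i,I,J$, and suppose that $|Q|<m$. Let $h_i=\Phi_{b_i}(h_i)$ be the value vector at the hub of $\mathcal M_i$. Apply Lemma 4, and call the common maximum $x$. For $i\in I\cup J$,

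$$\Phi_{b_i}(x)\ge\Phi_{b_i}(h_i-c_i)\ge h_i-c_i.$$

Taking maxima over $I$ and over $J$ shows that assigning $x$ to both hubs is a subsolution for $\mathcal M_{I,J}$. For an index $i$ with $c_i=0$, we get

$$\mathrm{val}(\mathcal M_{I,J})\ge x(q_0)\ge h_i(q_0)=\mathrm{val}(\mathcal M_i).$$

This is a contradiction. ∎

**Corollary 1.** Separating schemes, and hence alternating GFM Büchi automata, obey the following bounds.

1. If a set $X\notin\mathcal F$ has $m$ maximal subsets in $\mathcal F$, then $\mathcal F$ needs $m$ states. In particular, some conditions over $n$ colours need $\binom n{\lfloor n/2\rfloor}$ states.
2. The Rabin and the Streett condition with $k$ pairs each need $k$ states.
3. Some LTL formulas of length $O(n^2)$ need $\binom{2^n}{2^{n-1}}$ states.

*Proof.* 1. Use the maximal subsets as one-letter blocks. The union of two or more of them is not in $\mathcal F$. For the second claim, let $\mathcal F$ consist of the sets of size $\lfloor n/2\rfloor$.

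2. For the Rabin condition, the letters $\{g_i\}\cup\{r_j:j\ne i\}$ are incompatible.

For the Streett condition with $k\ge2$, we dualise the proof of Theorem 2. Let $a_j=\{r_1,\dots,r_k,g_j\}$. A single hub that offers all $a_j$ has $\mathsf{PSem}=1$. If $a_i$ is removed, it has $\mathsf{PSem}=0$; call the value vector of this hub $y_i$. If $|Q|<k$, Lemma 4 applied to the vectors $-y_i$ gives

$$y=\min_{i\in I}\,(y_i+c_i)=\min_{i\in J}\,(y_i+c_i).$$

For each $j$, one of $I$ and $J$ omits $j$. Every $i$ in that set satisfies $\Phi_{a_j}(y)\le y_i+c_i$, so $\Phi_{a_j}(y)\le y$. Thus $y$ is a supersolution for the hub with all letters. The value of that hub is then at most $y_i(q_0)$ for an index with $c_i=0$, which contradicts separation.

3. We adapt a classical family of formulas (cf. [19]). Use the colours $\#$, $?$ and $1$, and write bits as the letters $\{1\}$ and $\emptyset$. The formula

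$$\mathsf G\Big(\#\to\bigvee_{i=1}^n\big(\mathsf X^i1\leftrightarrow\neg(\neg?\ \mathsf U\ (?\wedge\mathsf X^i1))\big)\Big)$$

says that the $n$ bits after each $\#$ differ from those after the next $?$. For $A=\{u_1,\dots,u_{2^{n-1}}\}\subseteq\{0,1\}^n$, let $b_A$ emit $?\,x\,\#u_1\cdots\#u_{2^{n-1}}$, with $x$ drawn uniformly from the complement of $A$.

Repeating $b_A$ satisfies the formula. Whenever $b_A$ is followed by a different block, the formula is violated with probability at least $2^{1-n}$. So these blocks are incompatible. ∎

Part 2 shows that the $k+2$ states of [1] are within two of the optimum for $\mathrm{St}_k$, among all schemes. Part 1 is tight up to a polynomial factor in the worst case. Every condition over $n\ge1$ colours has a nondeterministic GFM Büchi automaton with at most $n2^n+2$ states. It guesses the colour set of a good end-component, forbids the other colours, and cycles through the guessed ones.

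We also need a version of Theorem 2 for finite prefixes.

**Lemma 5.** Let $u_1,\dots,u_m$ be finite words and $x_1,\dots,x_m$ ultimately periodic words such that $\emptyset u_i\emptyset x_j\in L$ if and only if $i=j$. Every separating scheme for $L$ has size at least $m$.

*Proof.* Take any machine of the scheme, and let $h_j$ be the value vector of the chain that spells $\emptyset x_j$. If $|Q|<m$, then $h_j\le\max_{i\ne j}h_i$ for some $j$. Consider the MDP that spells $\emptyset u_j\emptyset$ and then offers every $x_i$ with $i\ne j$. It has $\mathsf{PSem}=0$. By monotonicity, its value is at least that of the accepted chain $\emptyset u_j\emptyset x_j$. There are only $m$ such pairs, so the scheme is not separating. ∎

### 5.2 Faithful Schemes for Streett Conditions Are Exponential

A faithful machine has to punish an agent who stalls on requests without granting them. It has to punish her even more for a request that is never granted, or she will use that request as a shortcut. We turn these two demands into a cycle of strict inequalities.

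**Lemma 6.** Let $P$ be a nonnegative square matrix with row sums below $1$. Put $\Gamma=\sum_{n\ge0}P^n$ and $\kappa(q)=1/\Gamma(q,q)$. If $u\ge Pu$, then $u\ge0$ and, for all $q$ and $q'$,

$$\text{(a)}\quad(u-Pu)(q)\le\kappa(q)u(q),\qquad\qquad\text{(b)}\quad\Gamma(q',q)\,\kappa(q)u(q)\le u(q').$$

*Proof.* We have $u=\Gamma(u-Pu)$, and all terms of this product are nonnegative. This gives $u\ge0$ and (a).

For (b), let $e=u-\kappa(q)u(q)\,\Gamma(\cdot,q)$. Then $e(q)=0$, and $e\ge Pe$ at every other coordinate. If $e$ had a negative minimum at $q'$, then $e(q')\ge(Pe)(q')>e(q')$, which is impossible. ∎

Let $k\ge2$, and let $\mathcal T$ be the family of subsets of $[k]$ of size $\lfloor k/2\rfloor$. An objective $L$ *embeds* $\mathrm{St}_k$ if there are nonempty words $R_T$ and $G_T$, for $T\in\mathcal T$, with the following property. A word $\emptyset u_1\emptyset u_2\cdots$ built from them is in $L$ if and only if

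$$\bigcup\{T: R_T\text{ recurs}\}\ \subseteq\ \bigcup\{T: G_T\text{ recurs}\}.$$

For $\mathrm{St}_k$ itself, take the letters $R_T=\{r_i:i\in T\}$ and $G_T=\{g_i:i\in T\}$.

**Theorem 3.** If $L$ embeds $\mathrm{St}_k$, every faithful scheme for $L$ has size at least $m=\binom k{\lfloor k/2\rfloor}$.

*Proof.* Put $\delta=1/(2m)$. We use a single hub MDP, with the following hubs for $T\in\mathcal T$.

| Hub | Value vector | Actions |
|---|---|---|
| $\mathsf{wait}_T$ | $W_T$ | *honest:* $(R_T,\ \delta\,\mathsf{grant}_T+(1-\delta)\,\mathsf{wait}_T)$ |
| | | *cheat:* $(R_S,\ \mathsf{free}_T)$ for $S\ne T$ |
| | | *gamble:* $(R_T,\ \frac12\mathsf{top}+\frac12\mathsf{trap}_T)$ |
| $\mathsf{grant}_T$ | $Y_T$ | $(G_T,\ \mathsf{wait}_T)$ |
| $\mathsf{free}_T$ | $H_T$ | $(G_T,\ \mathsf{wait}_T)$, and $(R_S,\ \mathsf{free}_T)$ for all $S$ |
| $\mathsf{trap}_T$ | $Z_T$ | $(R_T,\ \mathsf{trap}_T)$ |
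| $\mathsf{top}$ | $H$ | $(R_S,\ \mathsf{top})$ and $(G_S,\ \mathsf{top})$ for all $S$ |

An initial hub emits any one of these words and moves to a uniformly chosen $\mathsf{wait}_T$. Honest play wins almost surely. Clearly $Y_T\le H_T$. Assigning $H$ to every hub is a supersolution, so $H_T\le H$.

Suppose that a single-agent machine has $|Q|<m$, and that all its greedy positional strategies win almost surely. Losing is a Rabin condition on this MDP. In the product restricted to greedy choices, the probability of losing is therefore maximised by a positional strategy, and so it is $0$. Hence the strategy $\sigma$ that randomises uniformly over all greedy choices also wins almost surely.

*Step 1: honest states.* The strategy $\sigma$ never gambles at a reachable state. For each $T$, its chain therefore has a reachable bottom component whose hubs are among $\mathsf{wait}_T$, $\mathsf{grant}_T$ and $\mathsf{free}_T$. This component is winning. It thus uses $G_T$, and it uses no $R_S$ with $S\ne T$.

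Let $B_T\neq\emptyset$ be the set of $q$ such that $(\mathsf{wait}_T,q)$ lies in this component. At these states, cheating and gambling are strictly suboptimal.

Follow $\sigma$ through one honest block from $(\mathsf{wait}_T,q)$, where $q\in B_T$. Let $\rho_T(q)$ be the expected discounted reward. Let $P_T(q,q')$ be the expectation of the product of the discounts times the indicator that the machine ends in $q'$. The next hub is drawn independently and can be $\mathsf{wait}_T$. Hence $P_T$ is a matrix on $B_T$, and its row sums are below $1$. On $B_T$ we have

$$W_T=\rho_T+P_T\big(\delta Y_T+(1-\delta)W_T\big),\qquad \Phi_{R_T}(x)\ge\rho_T+P_Tx\ \text{ for all }x.\tag{6}$$

The inequality holds because the same machine moves are available wherever $R_T$ is emitted.

Define $\Gamma_T$ and $\kappa_T$ as in Lemma 6. On $B_T$, put $z_T=\Gamma_T\rho_T$ and $\Delta_T=H-z_T$. By (6), $Z_T\ge z_T$ and $\Delta_T\ge P_T\Delta_T$.

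*Step 2: some $q_T\in B_T$ satisfies*

$$H_T(q_T)-W_T(q_T)\ \ge\ \kappa_T(q_T)\,\Delta_T(q_T).\tag{7}$$

Suppose not. Then $\Lambda=H_T-W_T$ satisfies $\Lambda(q)\le\kappa_T(q)\Delta_T(q)$ on $B_T$. By Lemma 6(b), $\Gamma_T\Lambda\le m\Delta_T$. Put $D=W_T-z_T$. From (6) and $Y_T\le H_T$ we get $D\le P_TD+\delta P_T\Lambda$, and hence

$$D\le\delta P_T\Gamma_T\Lambda\le\tfrac12P_T\Delta_T.$$

But gambling is strictly suboptimal, so $W_T>\rho_T+P_T(\frac12H+\frac12z_T)$ on $B_T$. This says that $D>\frac12P_T\Delta_T$, a contradiction.

*Step 3: the states $q_T$ are distinct.* Suppose that $q_S=q_T=q$ with $S\ne T$. On $B_S$, put $u=H_T-z_S$. The block $R_S$ is available at $\mathsf{free}_T$, so (6) gives

$$u-P_Su=H_T-\rho_S-P_SH_T\ \ge\ H_T-\Phi_{R_S}(H_T)\ \ge\ 0.$$

Cheating with $R_S$ at $(\mathsf{wait}_T,q)$ is strictly suboptimal. Using (7), Lemma 6(a) and $H_T\le H$, we obtain

$$\begin{aligned}\kappa_T(q)\Delta_T(q)&\le H_T(q)-W_T(q)<H_T(q)-\Phi_{R_S}(H_T)(q)\\&\le(u-P_Su)(q)\le\kappa_S(q)\,u(q)\le\kappa_S(q)\Delta_S(q).\end{aligned}$$

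Exchanging $S$ and $T$ gives the opposite strict inequality. So the $m$ states $q_T$ are distinct, which contradicts $|Q|<m$. ∎

With Lemma 1, this shows that a small convergent scheme for Streett conditions needs a coin or an adversary. By Theorem 1 and [1], either one suffices.

Each proof in this section tests one machine on finitely many fixed MDPs. Tuning the machine to these MDPs therefore does not help. The bounds also hold for long-run average rewards. The average value is the limit of the normalised discounted values, and in an MDP the greedy strategies are average-optimal once the discount is close enough to $1$ [14].

## 6 Classifying Conjunctions

For an objective $L$ over the colours $C$, let $L^{\wedge k}$ be the conjunction of $k$ copies of $L$ over disjoint copies of $C$. For words $u,u'$ and $T\subseteq[k]$, let $\langle u,u'\rangle_T$ carry $u$ in the copies in $T$ and $u'$ in the others. If the words are finite, we pad the shorter one with leading letters $\emptyset$.

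### 6.1 Faithful Schemes for ω-Regular Requirements

We call $L$ *event-based* if inserting finitely many letters $\emptyset$ before each letter of a word does not affect membership. Every acceptance condition is event-based.

We call $L$ *simple* if there are sets $\Sigma_1\subseteq\Sigma_0\subseteq\Sigma$ and a regular language $K\subseteq\Sigma^+$ such that $w\in L$ if and only if

- all letters of $w$ are in $\Sigma_0$,
- all but finitely many letters of $w$ are in $\Sigma_1$, and
- factors in $K$ begin at infinitely many positions of $w$.

**Theorem 4.** Let $L$ be ω-regular and event-based. If $L$ is simple, then $L^{\wedge k}$ has a nondeterministic GFM Büchi automaton, and hence a faithful scheme, of size $O(k)$. Otherwise, for every $k\ge2$, every faithful scheme for $L^{\wedge k}$ has size at least $\binom k{\lfloor k/2\rfloor}$.

*Proof.* Let $L$ be simple. We use the familiar argument that a pattern can be attempted again and again (cf. [8]). The automaton has a waiting state, a rejecting sink, and $k$ copies of a deterministic finite automaton for $K$. The $i$-th of them reads the $i$-th copy of the colours.

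From the waiting state, the automaton may enter the first copy. In a copy, it may follow the letter or restart that copy. On reaching a final state, it takes an accepting transition to the start of the next copy, cyclically. A letter outside $\Sigma_0^k$ leads to the sink. So does a letter outside $\Sigma_1^k$ once the waiting state has been left. All accepted words are in $L^{\wedge k}$.

Fix an optimal finite-memory strategy for an MDP. Almost every successful run ends in a bottom component of the induced chain with two properties. Its labels lie in $\Sigma_1^k$, and for each $i$ it has a path whose $i$-th projection is in $K$.

The agent leaves the waiting state in such a component. In copy $i$, she restarts until the chain is at the beginning of the path for $i$. She then follows the letters, and restarts if the chain deviates. Each attempt succeeds with a fixed positive probability, so she wins almost surely. Thus the automaton is GFM.

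Now suppose that, for some $k\ge2$, there is a faithful scheme for $L^{\wedge k}$ of size below $\binom k{\lfloor k/2\rfloor}$. We show that $L$ is simple. We may assume that $L\ne\emptyset$.

*Step 1: all nonempty residuals of $L$ are equal.* Otherwise there are finite words $u,u'$ and ultimately periodic words $x,x'$ with $ux\in L$, $u'x'\in L$ and $u'x\notin L$. The words $\langle u,u'\rangle_T$ and $\langle x,x'\rangle_T$, for $T\in\mathcal T$, then contradict Lemma 5.

Let $\Sigma_0$ be the set of letters with a nonempty residual. Then $L\subseteq\Sigma_0^\omega$, and prefixes in $\Sigma_0^*$ do not affect membership.

Fix a morphism $\varphi$ from $\Sigma^+$ to a finite semigroup such that membership of $u_1u_2\cdots$ in $L$ depends only on the sequence of images $\varphi(u_t)$ [18]. Call a word $u$ *idempotent* if $\varphi(uu)=\varphi(u)$, and *good* if $u^\omega\in L$. Every nonempty word has an idempotent power. Good words are closed under powers and rotations.

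*Step 2: if $e$ and $f$ are good and idempotent, then $ef$ is good.* Otherwise, every word in $\{e,f\}^\omega$ that uses both infinitely often is rejected. The $2^k$ blocks $\langle e,f\rangle_T$, for $T\subseteq[k]$, are then incompatible. This contradicts Theorem 2.

Let $\Sigma_1$ be the set of letters that occur in good words. Every $y\in\Sigma_1^+$ is a factor of a good word, by induction on its length. To extend $y$ by a letter $a$, rotate one good word so that it ends in $y$, and another so that it begins with $a$. Then concatenate their idempotent powers.

*Step 3: if $e$ is good and idempotent and $y\in\Sigma_1^*$, then $eye$ is good.* Otherwise, let $z$ be an idempotent power of $eye$. It is not good. The word $zz$ is a factor of a good word. By rotating that word and taking a power, we obtain a good idempotent word $x$ that begins and ends with $z$.

Under $\varphi$, the word $z$ absorbs $e$ on both sides, and $x$ absorbs both $e$ and $z$. An infinite product of these three words is therefore in $L$ if and only if $x$ recurs or $z$ does not. So the words $R_T=\langle z,e\rangle_T$ and $G_T=\langle x,e\rangle_T$ embed $\mathrm{St}_k$ in $L^{\wedge k}$. This contradicts Theorem 3.

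*Step 4: $L$ is simple.* Let $K$ be the set of good idempotent words. It is regular, since membership depends only on $\varphi$. By Ramsey's theorem, every $w\in L$ has a suffix that factorises into words with the same idempotent image. These words are in $K$, so $w$ satisfies the three conditions.

Conversely, let $w$ satisfy them. Then $w$ has a suffix $e_1y_1e_2y_2\cdots$ over $\Sigma_1$ in which all $e_t$ have the image of one word $e\in K$. Replacing each $e_t$ by $ee$ and dropping a prefix gives $(ey_1e)(ey_2e)\cdots$, without changing membership. By Ramsey's theorem, a suffix of this product can be grouped into segments with equal images. Each segment has the form $eye$ and is good by Step 3. Hence $w\in L$. ∎

### 6.2 The Three Classes of Acceptance Conditions

A condition $\mathcal F$ is *union-closed* if $Y,Y'\in\mathcal F$ implies $Y\cup Y'\in\mathcal F$. It is *monotone* if $Y\in\mathcal F$ and $Y\subseteq Z\subseteq\bigcup\mathcal F$ imply $Z\in\mathcal F$. Monotone conditions are union-closed.

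**Theorem 5.** For every fixed acceptance condition $\mathcal F$, the least size of a scheme for $\mathcal F^{\wedge k}$ is as follows.

| $\mathcal F$ | Example | Faithful | Convergent, single-agent | Convergent or separating, adversary allowed |
|---|---|---|---|---|
| monotone | $\mathsf{GF}a\wedge\mathsf{FG}\neg b$ | $O(k)$ | $O(k)$ | $O(k)$ |
| union-closed, not monotone | $\mathsf{GF}a\to\mathsf{GF}b$ | $2^{\Theta(k)}$ | $O(k^2)$ | $\Theta(k)$ |
| not union-closed | $\mathsf{FG}\neg a\vee\mathsf{FG}\neg b$ | $2^{\Theta(k)}$ | $2^{\Theta(k)}$ | $2^{\Theta(k)}$ |

*Proof.* The exponential upper bounds follow from Lemma 1 and the automaton described after Corollary 1.

A monotone condition is simple. Take $\Sigma_0=\Sigma$, let $\Sigma_1$ consist of the subsets of $\bigcup\mathcal F$, and let $K$ consist of the words whose set of colours is in $\mathcal F$. Theorem 4 and Lemma 1 give the first row.

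Let $\mathcal F$ be union-closed. For each $Z\notin\mathcal F$, we form a Streett pair that is granted by any colour outside $Z$. If $Z$ has no subset in $\mathcal F$, every letter is a request. Otherwise the union of these subsets is in $\mathcal F$, so it omits some $c\in Z$, and we let $c$ be the request.

Every set in $\mathcal F$ satisfies all these pairs, while each $Z\notin\mathcal F$ violates its own. Hence $\mathcal F^{\wedge k}$ is a relabelling of a Streett condition with $O(k)$ pairs. Theorem 1 and [1] give the polynomial upper bounds in the second row.

If $\mathcal F$ is union-closed but not monotone, there are $Y\subset Z\subset X$ with $Y,X\in\mathcal F$ and $Z\notin\mathcal F$. Given a letter of $\mathrm{St}_k$, put $X$ in copy $i$ if the letter contains $g_i$. Otherwise put $Z$ if it contains $r_i$, and $Y$ if it does not. This relabelling reduces $\mathrm{St}_k$ to $\mathcal F^{\wedge k}$. Theorem 3 and Corollary 1 give the lower bounds in the second row.

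Finally, let $Y,Y'\in\mathcal F$ with $Y\cup Y'\notin\mathcal F$. If two distinct letters $\langle Y,Y'\rangle_T$ recur in a word made of such letters and $\emptyset$, then some copy sees exactly $Y\cup Y'$ infinitely often. These $2^k$ letters are thus incompatible, and Theorem 2 gives the last row. ∎

## 7 Discussion

GFM Büchi automata were introduced because they give faithful rewards. For conjunctions of copies of an event-based requirement, Theorem 4 shows that they already capture every case in which faithful rewards are cheap. Giving up faithfulness, as Hahn et al. [1] did, makes one more class of acceptance conditions cheap, namely the Streett conditions. For this class their construction is essentially optimal, and a coin can replace its adversary at a quadratic cost. No choice of rewards makes a further class cheap.

These results count the states of machines that read labels. They do not cover machines that inspect the states of the environment [11], and they say nothing about sample complexity. In particular, $\mathcal S_\varepsilon$ has an effective horizon of $\varepsilon^{-(k+2)}$, so the game of [1] may well be easier to learn in practice. We leave open whether this horizon is necessary, whether $k^2$ can be lowered to $k$, and what the least size is for an arbitrary individual acceptance condition.
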